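\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The Kadec--Pe\l czy\'nski decomposition]{A short proof of the
Kadec--Pe\l czy\'nski decomposition in Haagerup $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be an arbitrary von Neumann algebra and $0<p<\infty$. We give a
short proof of the theorem, due to Randrianantoanina for $p\ge1$, that every
bounded sequence in $L^p(\M)$ has a subsequence of the form $y_k+z_k$, where
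$\{y_k\}$ is uniformly integrable and the $z_k$ are supported by projections
that decrease to zero, or by mutually orthogonal projections. All these
projections are spectral projections of one positive operator, which is given
by a formula. The proof uses only the spectral theorem and the inequalities
of Cauchy--Schwarz and H\"older. It needs neither ultrapowers nor a reduction
to $\sigma$-finite algebras.
\end{abstract}

\maketitle

\section{Introduction}

The subsequence splitting lemma goes back to Kadec and Pe\l czy\'nski
\cite{KP}. It says that, along a subsequence, a bounded sequence in
$L^p[0,1]$ is the sum of a $p$-equi-integrable sequence and a disjointly
supported one. Versions for operators were obtained by Sukochev \cite{Su} in
the presence of a finite trace, and by Randrianantoanina \cite{R2} in the
presence of a semi-finite one. In \cite[Theorems 4.1 and 4.4]{R1},
Randrianantoanina established the result for the Haagerup $L^p$-spaces,
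$1\le p<\infty$, of every von Neumann algebra $\M$.

We know of two proofs in this generality. The original one maximizes, over
all sequences of projections decreasing to zero, the norm that survives
compression by these projections. It takes one induction to replace positive
contractions by projections, a diagonal argument to stabilize the supremum,
and a further induction to show that the supremum is attained. A separate
argument then removes the hypothesis of $\sigma$-finiteness. The second proof
is due to Raynaud and Xu \cite[Corollary 4.8]{RX}, who work with
$0<p<\infty$. It rests on the theorem of \cite{Ray} that an ultrapower of
$L^p(\M)$ is again a non-commutative $L^p$-space, and on a procedure for
bringing disjointness down from the ultrapower to $L^p(\M)$. For $p=1$ the
result has been extended to preduals of $JBW^*$-algebras \cite{FPR}, along
the lines of \cite{R1}, and to preduals of $JBW^*$-triples \cite{PP}.

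Our purpose is to give a direct proof, valid for all $\M$ and all $p$ at
once. H\"older's inequality reduces the problem to positive normal
functionals $\psi_n$. Put $\omega=\sum_n2^{-n}\psi_n$, and let $\alpha$ be
the largest mass that the $\psi_n$ can asymptotically place on positive
contractions of vanishing $\omega$-mass. By its very definition, $\alpha$ is
realized by a sequence of contractions $a_k$. The only difficulty is that
these do not commute: without a trace, the value of $\omega$ on a supremum of
projections is not controlled by its values on the individual projections. We
therefore take a sum instead of a supremum, and form
\[
 r=\lim_{N\to\infty}\Bigl(\one+\sum_{k=1}^N4^ka_k\Bigr)^{-1}.
\]
The spectral projections of $r$ near $0$ are small for $\omega$, and they
still carry the full mass $\alpha$. Since $\alpha$ is maximal, what lies
outside them is uniformly integrable.

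The theorem is not new, and the ingredients have precedents. Removing a
maximal amount of concentrated mass is the classical argument with the
modulus of uniform integrability; see \cite{BR}, and \cite{HRS} for finite
von Neumann algebras. The same principle drives \cite{R1}, from which we also
take the idea of treating $|\varphi_n|$ and $|\varphi_n^*|$ together.
Lemma~\ref{holder} is a variant of \cite[Lemma 3.2]{R1}. Lemma~\ref{egorov}
is a quantitative form of Sait\^o's non-commutative Egorov theorem \cite{Sa}.
Estimates of this kind are familiar from the theory of almost uniform
convergence \cite{Go,HJP}, and $r$ is the resolvent of an element of
Haagerup's extended positive part \cite{H2}. Our contribution is the
observation that one such estimate, applied once, replaces both the
inductions of \cite{R1} and the ultrapowers of \cite{RX}. All lemmas are
proved in full.

Section~2 collects what we need about $L^p(\M)$. Section~3 splits sequences
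of positive functionals, and Section~4 deduces the main theorem. In
Section~5 we recover the consequences for preduals. For general facts on von
Neumann algebras we refer to \cite{Ta}.

\section{Non-commutative $L^p$-spaces}

Throughout, $\M$ is a von Neumann algebra with unit $\one$, and
$q^\perp=\one-q$ for a projection $q$. The crossed product of $\M$ by a
modular group carries a canonical trace and a dual action
$(\theta_s)_{s\in\R}$. For $0<p<\infty$, Haagerup's space $L^p(\M)$ consists
of the operators $x$, measurable with respect to that trace, which satisfy
$\theta_s(x)=e^{-s/p}x$ for all $s$. One sets $L^\infty(\M)=\M$. The
construction enters only through the following standard facts
\cite{H1,Te,FK}.

\medskip\noindent
{\bf Fact 1.} {\it There is a linear functional $\Tr$ on $L^1(\M)$ such that
$h\mapsto\Tr(h\,\cdot\,)$ is an isometric order isomorphism of $L^1(\M)$ onto
$\M_*$, and $\Tr(ha)=\Tr(ah)$ for $a\in\M$. If $h\in L^1(\M)_+$ and $t>0$,
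then $h^t\in L^{1/t}(\M)$.}

\medskip\noindent
{\bf Fact 2.} {\it If $x=u|x|$ is the polar decomposition of $x\in L^p(\M)$,
then $u\in\M$, $|x|^p\in L^1(\M)$, and
$\|x\|_p=\|x^*\|_p=\Tr(|x|^p)^{1/p}$. One has
$\|x+y\|_p\le C_p(\|x\|_p+\|y\|_p)$, with $C_p=1$ for $p\ge1$. H\"older's
inequality $\|xy\|_p\le\|x\|_{p_1}\|y\|_{p_2}$ holds whenever
$0<p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$.}

\medskip
Let $\D$ be the set of sequences $(f_j)$ of projections of $\M$ with
$f_j\downarrow0$. The next definition is that of \cite{R1}.

\begin{definition}
A bounded set $K\subset L^p(\M)$ is \emph{uniformly integrable} if
\[
 \lim_{j\to\infty}\ \sup_{x\in K}\|f_jxf_j\|_p=0
 \qquad\text{for every }(f_j)\in\D .
\]
\end{definition}

The following estimate lets us work with functionals, whatever the value
of~$p$.

\begin{lemma}\label{holder}
Let $0<p<\infty$, and let $d\ge1$ be an integer with $2^d\ge p$. If
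$x\in L^p(\M)$ and $a\in\M$ have norm at most $1$, then
\[
 \|xa\|_p\le\Tr\bigl(|x|^paa^*\bigr)^{2^{-d}}.
\]
\end{lemma}

\begin{proof}
Put $h=|x|^p$ and $F(t)=\|h^ta\|_{1/t}$ for $t>0$. Since $\|h\|_1\le1$,
H\"older's inequality applied to $h^{t-s}\cdot h^sa$ gives $F(t)\le F(s)$ for
$s<t$. Moreover $F(t)^2=\|a^*h^{2t}a\|_{1/(2t)}\le F(2t)$. Hence
\[
 \|xa\|_p\le F(1/p)\le F(2^{-d})\le F(1/2)^{2^{1-d}},
\]
and $F(1/2)^2=\Tr(a^*ha)=\Tr(haa^*)$.
\end{proof}

\section{Preliminary results}

In this section we prove the splitting for positive functionals. No
$L^p$-spaces are involved.

\begin{theorem}\label{key}
Let $(\psi_n)$ be a sequence of positive normal functionals on $\M$ of norm
at most $1$. There are integers $n_1<n_2<\cdots$ and mutually orthogonal
projections $q_k\in\M$ such that
\begin{equation}\label{goal}
 \lim_{j\to\infty}\ \sup_k\ \psi_{n_k}\bigl(q_k^\perp f_jq_k^\perp\bigr)=0
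 \qquad\text{for every }(f_j)\in\D .
\end{equation}
\end{theorem}

The projections come from the following lemma, in which $\omega$ need not be
faithful.

\begin{lemma}\label{egorov}
Let $\omega$ be a positive normal functional on $\M$ with $\omega(\one)\le1$,
and let $a_k\in\M_+$ satisfy $\omega(a_k)\le8^{-k}$ for $k\ge1$. There are
projections $g_1\ge g_2\ge\cdots$ in $\M$ such that
\[
 \bigl\|a_k^{1/2}g_k^\perp\bigr\|^2\le2^{-k}
 \qquad\text{and}\qquad
 \omega(g_k)\le2^{1-k}.
\]
\end{lemma}

\begin{proof}
Put $b_N=\one+\sum_{k=1}^N4^ka_k$, so that $\omega(b_N)\le2$. Inversion
reverses the order of positive invertible operators. Hence $b_N^{-1}$
decreases to some $r\in\M_+$, and $r\le(\one+4^ka_k)^{-1}$ for every $k$. Let
\[
 g_k=\chi_{[0,2^{-k})}(r).
\]
Since $g_k^\perp\le2^kr$, we have
\[
 a_k^{1/2}g_k^\perp a_k^{1/2}\le2^ka_k(\one+4^ka_k)^{-1}\le2^{-k}\one,
\]
which is the first estimate. For the second, the Cauchy--Schwarz inequality
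gives
\[
 \omega(g_k)^2=\omega\bigl(b_N^{1/2}\cdot b_N^{-1/2}g_k\bigr)^2
 \le\omega(b_N)\,\omega\bigl(g_kb_N^{-1}g_k\bigr).
\]
Letting $N\to\infty$ and using normality, we get
$\omega(g_k)^2\le2\,\omega(g_krg_k)\le2^{1-k}\omega(g_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $\omega=\sum_{n\ge1}2^{-n}\psi_n$. The numbers
\[
 \alpha_m=\sup\bigl\{\psi_n(a):\ n\ge m,\ 0\le a\le\one,\
 \omega(a)\le8^{-m}\bigr\}
\]
decrease to a limit $\alpha\in[0,1]$.

\medskip\noindent
{\it Step 1. There are $n_1<n_2<\cdots$ and mutually orthogonal projections
$q_k$ with}
\begin{equation}\label{mass}
 \omega(q_k)\to0
 \qquad\text{and}\qquad
 \liminf_{k\to\infty}\psi_{n_k}(q_k)\ge\alpha .
\end{equation}

By the definition of $\alpha$, we can choose $n_1<n_2<\cdots$ and
$0\le a_k\le\one$ with $\omega(a_k)\le8^{-k}$ and
$\psi_{n_k}(a_k)>\alpha-1/k$. Let $(g_k)$ be given by Lemma~\ref{egorov}.
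Then $\|a_kg_k^\perp\|\to0$, so
\[
 a_k-g_ka_kg_k=a_kg_k^\perp+g_k^\perp a_kg_k
\]
tends to $0$ in norm. As $g_ka_kg_k\le g_k$, it follows that
$\liminf_k\psi_{n_k}(g_k)\ge\alpha$.

For fixed $k$ we have $\psi_{n_k}(g_l)\le2^{n_k}\omega(g_l)\to0$ as
$l\to\infty$. Passing to a subsequence of the pairs $(n_k,g_k)$, we may
therefore assume that $\psi_{n_k}(g_{k+1})\le1/k$. The projections
$q_k=g_k-g_{k+1}$ are then mutually orthogonal and satisfy \eqref{mass}.

\medskip\noindent
{\it Step 2. Any projections $q_k$ satisfying \eqref{mass} also satisfy
\eqref{goal}.}

\medskip
Let $(f_j)\in\D$ and $c_{jk}=q_k^\perp f_jq_k^\perp$. Then
$0\le c_{jk}\le q_k^\perp$, and
\[
 c_{jk}=(f_j-f_jq_k)^*(f_j-f_jq_k)\le2f_j+2q_kf_jq_k\le2f_j+2q_k .
\]
Thus $q_k+c_{jk}$ is a positive contraction, and $\omega(q_k+c_{jk})\to0$ as
$j,k\to\infty$. Given $\varepsilon>0$, choose $m$ with
$\alpha_m\le\alpha+\varepsilon$. There is $k_0\ge m$ such that, for all
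$j,k\ge k_0$, we have $\omega(q_k+c_{jk})\le8^{-m}$ and
$\psi_{n_k}(q_k)\ge\alpha-\varepsilon$. For these $j$ and $k$,
\[
 \psi_{n_k}(c_{jk})=\psi_{n_k}(q_k+c_{jk})-\psi_{n_k}(q_k)
 \le\alpha_m-(\alpha-\varepsilon)\le2\varepsilon .
\]
For each of the finitely many $k<k_0$, normality gives
$\psi_{n_k}(c_{jk})\to0$ as $j\to\infty$. This proves \eqref{goal}.
\end{proof}

\section{Main result}

For $p\ge1$, the two theorems of this section are Theorems 4.1 and 4.4 of
\cite{R1}.

\begin{theorem}\label{main}
Let $\M$ be a von Neumann algebra, $0<p<\infty$, and $(\varphi_n)$ a bounded
sequence in $L^p(\M)$. There are a subsequence $(\varphi_{n_k})$, bounded
sequences $(y_k)$ and $(z_k)$ in $L^p(\M)$, and projections $e_k\downarrow0$
in $\M$ such that
\begin{itemize}
\item[(i)] $\varphi_{n_k}=y_k+z_k$ for every $k$;
\item[(ii)] the set $\{y_k:k\ge1\}$ is uniformly integrable;
\item[(iii)] $z_k=e_kz_ke_k$ for every $k$.
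\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\|\varphi_n\|_p\le1$. Apply Theorem~\ref{key} to the
functionals
\[
 \psi_n(a)=\tfrac12\Tr\bigl((|\varphi_n|^p+|\varphi_n^*|^p)\,a\bigr),
 \qquad a\in\M,
\]
to obtain $(n_k)$ and $(q_k)$. Write $x_k=\varphi_{n_k}$ and put
\[
 z_k=q_kx_kq_k,\qquad
 y_k=x_k-z_k=x_kq_k^\perp+q_k^\perp x_kq_k,\qquad
 e_k=\sum_{l\ge k}q_l .
\]
The sequences $(y_k)$ and $(z_k)$ are bounded, $e_k\downarrow0$, and (i) and
(iii) hold. For (ii), let $(f_j)\in\D$. Lemma~\ref{holder}, applied to $x_k$
and to $x_k^*$ with $a=q_k^\perp f_j$, gives
\begin{align*}
 \|f_jy_kf_j\|_p
 &\le C_p\bigl(\|x_kq_k^\perp f_j\|_p+\|x_k^*q_k^\perp f_j\|_p\bigr)\\
 &\le2C_p\bigl(2\,\psi_{n_k}(q_k^\perp f_jq_k^\perp)\bigr)^{2^{-d}}.
\end{align*}
By \eqref{goal}, this tends to $0$ as $j\to\infty$, uniformly in $k$.
\end{proof}

Since $z_k=q_k\varphi_{n_k}q_k$, we have proved the orthogonal form at the
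same time.

\begin{theorem}\label{orth}
In Theorem~\ref{main}, the decomposition can be chosen so that
$z_k=q_kz_kq_k$ and $q_ky_kq_k=0$ for every $k$, where $(q_k)$ is a sequence
of mutually orthogonal projections in $\M$. \qed
\end{theorem}

\begin{remark}
The projections $e_k$ also satisfy \eqref{mass}, because $e_k\ge q_k$ and
$e_k\downarrow0$. Step~2 and the last estimate above therefore apply with
$e_k$ in place of $q_k$. So in Theorem~\ref{main} one may equally take
$z_k=e_k\varphi_{n_k}e_k$, as is done in \cite{R1}. Note also that Step~2
never uses the monotonicity of $(f_j)$. Consequently
$\sup_k\|f_jy_kf_j\|_p\to0$ for every net of projections $f_j$ tending to $0$
$\sigma$-weakly.
\end{remark}

\section{Applications}

We end with the case $p=1$, identifying $L^1(\M)$ with $\M_*$. Both
corollaries are in \cite{R1}. By Akemann's criterion (\cite{Ak}, or
\cite[Theorem III.5.4]{Ta}), a bounded set $K\subset\M_*$ is relatively
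weakly compact if and only if $\sup_{y\in K}|y(f_j)|\to0$ for every
$(f_j)\in\D$. Since $|y(f_j)|\le\|f_jyf_j\|_1$, Section~4 gives the
following.

\begin{corollary}\label{predual}
Every bounded sequence in $\M_*$ has a subsequence $(y_k+z_k)$ such that
$\{y_k:k\ge1\}$ is relatively weakly compact and $z_k=q_kz_kq_k$ for mutually
orthogonal projections $q_k$. Alternatively, the $z_k$ are supported by
projections decreasing to zero. \qed
\end{corollary}

A Banach space $X$ \emph{contains asymptotically isometric copies of
$\ell^1$} \cite{DL} if, for every null sequence $(\varepsilon_n)$ of positive
numbers, there are $x_n\in X$ with
\begin{equation}\label{asym}
 \sum_n(1-\varepsilon_n)|t_n|\le\Bigl\|\sum_nt_nx_n\Bigr\|\le\sum_n|t_n|
 \qquad\text{for all }(t_n)\in\ell^1 .
\end{equation}
Dowling and Lennard \cite{DL} showed that such a space has a nonempty closed
bounded convex subset admitting a nonexpansive self-map without fixed points.
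The proof below is the usual blocking argument, as in their treatment of
$L^1[0,1]$.

\begin{corollary}
Every non-reflexive closed subspace $X$ of $\M_*$ contains asymptotically
isometric copies of $\ell^1$, and so fails the fixed point property. In
particular, this holds in the dual of any $C^*$-algebra.
\end{corollary}

\begin{proof}
By the Eberlein--\v Smulian theorem, $X$ contains a bounded sequence
$(\varphi_k)$ with no weakly convergent subsequence. Passing to a
subsequence, we may write $\varphi_k=y_k+z_k$ as in Corollary~\ref{predual},
with $(y_k)$ weakly convergent and $\|z_k\|\to c$. Then $c>0$, and
orthogonality gives $\|\sum_kt_kz_k\|=\sum_k|t_k|\,\|z_k\|$.

By Mazur's theorem, the weakly null sequence $(y_{2k}-y_{2k-1})$ has
successive convex blocks tending to $0$ in norm. Let $u_i\in X$ and $w_i$ be
the corresponding blocks of $(\varphi_{2k}-\varphi_{2k-1})$ and
$(z_{2k}-z_{2k-1})$. Then $\|u_i-w_i\|\to0$ and $\|w_i\|\to2c$. After
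finitely many terms are discarded, $(w_i/\|w_i\|)$ is isometrically
equivalent to the unit vector basis of $\ell^1$, and the distance $\delta_i$
from $u_i/\|u_i\|$ to $w_i/\|w_i\|$ tends to $0$. Choose $i_1<i_2<\cdots$
with $\delta_{i_n}\le\varepsilon_n$. Then $x_n=u_{i_n}/\|u_{i_n}\|$ satisfies
\eqref{asym}. For a $C^*$-algebra $\mathcal A$, take $\M=\mathcal A^{**}$.
\end{proof}

\end{document}
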